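# Superfluid transition of magnetoexcitons at arbitrary Landau level filling in closely spaced quantum wells

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spatially separated electrons and holes on the lowest Landau level are studied at interlayer separations $D$ small compared with the magnetic length $r_H$. The Kosterlitz–Thouless temperature is obtained at every filling $\nu\neq1/2$ in an asymptotically exact form that has no adjustable constant. To leading order it is proportional to $\min(\nu,1-\nu)/\ln(r_H^2/D^2)$, whereas the Hartree–Fock estimate is proportional to $\nu(1-\nu)$ and stays finite as $D\to0$. The crossover to half filling, the superfluid density and the equation of state are also found. The results extend to the unbalanced two-layer electron system.

## I. Introduction

Electrons and holes in two parallel layers bind into indirect excitons, which can form a superfluid carrying opposite currents in the layers [1]. In a high magnetic field $H$ and at $D=0$, the ground state is an ideal condensate of magnetoexcitons at any filling of the Landau level [2]. The same superfluid occurs in two-layer electron systems at total filling one [3,4]. It has been studied in graphene double layers with $0.3<D/r_H<0.8$ [5].

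Lozovik, Berman and Tsvetus [6] calculated the Kosterlitz–Thouless (KT) temperature $T_c$ by treating the normal component as an ideal phonon gas and imposing the Nelson–Kosterlitz condition [7]. For $D\lesssim r_H$ they found $T_c\propto H^{-1/2}$ at fixed low density, $T_c\propto D^{2/3}H^{-1/6}$ at fixed high density, and a maximal $T_c\propto H^{1/2}$. Other calculations apply the same condition to the Hartree–Fock stiffness [3,8], sometimes corrected for thermally excited collective modes [9]. A recent account of the Hartree–Fock theory is Ref. [10]. These calculations of $T_c$ are not controlled as $D\to0$, because thermal corrections contain powers of $T\ln(r_H/D)$ that are not small at the transition.

Controlled results are available at the two ends of the filling range. At $\nu\to0$ the excitons are a weakly nonideal Bose gas [11], whose critical point was determined by Prokof'ev, Ruebenacker and Svistunov [12]. At $\nu=1/2$ the system is a weakly anisotropic ferromagnet with no perpendicular magnetization. Hikami and Tsuneto [13] found its logarithmically small $T_c$. Irkhin and Katanin [14] added the two-loop correction, up to an undetermined constant (see Ref. [15] for recent simulations). We know of no controlled result between these ends.

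We obtain such a result below, Eq. (29). Its basis is that, at fixed $\nu\ne1/2$, the transition occurs while the running coupling of the ferromagnet is still weak. The two-loop renormalization group can therefore be joined to the known critical point of the Bose gas, and this fixes the constant under the logarithm at every such filling.

The derivation is an asymptotic expansion in effective field theory, with omitted terms estimated by power counting. It is not a mathematically rigorous proof. It uses three published inputs, each stated where needed: the long-wavelength action of the quantum Hall ferromagnet, the renormalization group functions of the $O(3)$ model, and the constant of Ref. [12].

Section II is auxiliary and gives the microscopic parameters. Section III introduces the effective action, and Sec. IV sums its thermal corrections. The superfluid density is calculated in Sec. V and the transition temperature in Sec. VI. Section VII treats the equation of state and Sec. VIII the two-layer electron system. Experiments are discussed in Sec. IX, and Sec. X contains the conclusions.

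## II. Isolated magnetoexciton and pseudospin symmetry

We set $\hbar=c=k_B=1$, include the dielectric constant in $e^2$, and write $r_H=(eH)^{-1/2}$ and $d=D/r_H$. The layers are thin, clean and spin polarized, and there is no tunneling. The exciton density is $n_{ex}=\nu/2\pi r_H^2$. We neglect Landau level mixing, which for electrons and holes requires $e^2/r_H\omega_c\ll d^2$.

Regard the holes as vacancies in a filled level, and label the two layers by a pseudospin $\tau^z=\pm1$. There is then one fermion per orbital, and the pseudospin polarization is $p=1-2\nu$. Up to a neutralizing background and terms linear in the particle numbers, the projected Hamiltonian is $\hat H_s+\hat H_a$, with

$$
\hat H_s=\sum_{i<j}V_D(r_{ij}),\qquad 
\hat H_a=\sum_{i<j}W(r_{ij})\frac{1+\tau_i^z\tau_j^z}{2}. \tag{1}
$$

Here $V_D(r)=e^2/\sqrt{r^2+D^2}$ and $W=V_0-V_D$. Reversing the pseudospin exchanges $\nu$ and $1-\nu$, so we take $p\ge0$ unless stated otherwise.

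The operator $\hat H_s$ is $SU(2)$ invariant. Up to a constant it is a nonnegative quadratic form in the projected density. This form annihilates the filled level and all its pseudospin rotations, so these are ground states. A magnon above the filled level is a magnetoexciton, with the exact dispersion [2,16]

$$
\varepsilon(P)=\int\!\frac{d^2k}{(2\pi)^2}\,\frac{2\pi e^2}{k}\,e^{-kD-k^2r_H^2/2}\left[1-\cos\!\big(r_H^2\,\mathbf k\times\mathbf P\big)\right]. \tag{2}
$$

At small $P$ this is $P^2/2m_H$, where

$$
\frac1{m_H}=\frac{e^2r_H}{2}E''(d),\qquad 
E(d)=\int_0^\infty\! dy\,e^{-yd-y^2/2}=\sqrt{\frac\pi2}\,e^{d^2/2}\,\mathrm{erfc}\frac d{\sqrt2}. \tag{3}
$$

The pseudospin density and the stiffness of $\hat H_s$ at $T=0$ are therefore exactly

$$
M_0=\frac1{4\pi r_H^2},\qquad \rho=\frac{M_0}{2m_H}=\frac{e^2}{16\sqrt{2\pi}\,r_H}\,[1+O(d)]. \tag{4}
$$

The perturbation $\hat H_a$ acts only between identical fermions. Their wave function vanishes at contact, so $\hat H_a$ is of order $d^2$. In the ground multiplet of $\hat H_s$ the pair distribution is $1-e^{-r^2/2r_H^2}$, and two fermions share a layer with probability $(1+p^2)/2$. The first-order energy density is thus $\mathrm{const}+up^2/2$, with $u=gM_0^2$ and

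$$
g=2\!\int\! d^2r\,W(r)\big(1-e^{-r^2/2r_H^2}\big)=4\pi e^2r_H\,[d+E(d)-E(0)]. \tag{5}
$$

This is the exciton interaction constant. Its scaling with $D^2$ was noted in Refs. [3,17].

Using $E(d)=\sqrt{\pi/2}\,(1+d^2/2)-d+O(d^3)$, we define

$$
\tilde g=m_Hg=4\pi d^2\,[1+O(d)],\qquad L=\ln\frac{\xi}{\tilde g}\simeq\ln\frac{30\,r_H^2}{D^2}. \tag{6}
$$

The number $\xi=380\pm3$ is the constant of Ref. [12]. We expand in $1/L$ and drop corrections that are powers of $d$.

## III. Collective excitations and the effective action

Let $\mathbf s$ be the local unit pseudospin and $\sigma=s_z$. The long-wavelength action is [3,18,19]

$$
S=\int\! d\tau\, d^2r\Big[iM_0\mathbf A(\mathbf s)\cdot\partial_\tau\mathbf s+\frac\rho2(\nabla\mathbf s)^2-h\sigma+\frac u2\Big(\sigma^2-\frac13\Big)\Big]
+\frac{e^2}2\!\int\! d\tau\, d^2r\,d^2r'\,\frac{q(\mathbf r)q(\mathbf r')}{|\mathbf r-\mathbf r'|}. \tag{7}
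$$

The first term is the Berry phase, and $q=\mathbf s\cdot(\partial_x\mathbf s\times\partial_y\mathbf s)/4\pi$ is the charge density of a texture. The field $h=-M_0\mu$ fixes $p$, with $\mu$ the exciton chemical potential measured from its value at half filling.

Linearization about a uniform state with $\sigma=p$ gives the long-wavelength spectrum

$$
\omega_k^2=\varepsilon_k\,[\varepsilon_k+2gn_{ex}(1-\nu)],\qquad \varepsilon_k=\frac{k^2}{2m_H}. \tag{8}
$$

The thermal excitations are phonons, as assumed in Ref. [6], only for $T\ll gn_{ex}$. We shall find $T_c\sim\rho/L$, which exceeds $gn_{ex}$ by a factor of order $1/(\tilde gL)$.

At such temperatures the thermal wave number $\kappa_T=(2m_HT)^{1/2}$ satisfies $(\kappa_Tr_H)^2=T/4\pi\rho\ll1$, so the gradient expansion applies. The wave numbers at which the anisotropy matters are smaller than $\kappa_T$ by a factor of order $d$, up to powers of $L$. Three kinds of contributions remain to be estimated.

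1. *Symmetric terms with more derivatives.* Since $M_0$ and $\rho$ are exact at $T=0$, these terms act through thermal magnons. Magnons with $k\sim\kappa_T$ have relative density $O(T/\rho)$, and two extra gradients supply another factor $T/\rho$. The relative corrections to the stiffness and magnetization are therefore $O(T^2/\rho^2)$. Magnon scattering renormalizes the four-gradient term logarithmically [19], which adds a factor $\ln(\rho/T)$ for the stiffness.

2. *The rest of $\hat H_a$.* Its scalar part changes $\rho$ by a relative amount $O(d^2)$. Its second order changes $u$ by a relative amount $O(\tilde g\ln(\rho/T))$. Its gradient terms, including that due to the $r^{-3}$ tail of $W$, have relative size at most $kr_H$. Through thermal magnons they change $u$ by a relative amount $O((T/\rho)^{3/2})$.

3. *Small skyrmions.* Their Boltzmann factor is at most $e^{-4\pi\rho/T}$, a power of $d$. Skyrmions larger than $e^2/T$ have negligible Coulomb energy and belong to the classical theory derived next.

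## IV. Thermal renormalization

**a. Reduction to a classical model**

Following Refs. [14,20], we eliminate the nonzero Matsubara frequencies $\omega_n$. This leaves

$$
S_{cl}=\int\! d^2r\Big[\frac{(\nabla\mathbf s)^2}{4\pi t}-a\sigma+\frac b2\Big(\sigma^2-\frac13\Big)\Big]. \tag{9}
$$

The couplings $t,a,b$ are defined at a wave number $\kappa$ by modified minimal subtraction ($\overline{\rm MS}$) in $2-\epsilon$ dimensions. The first-order corrections to $t$ and $a$ are needed, because they will be multiplied by $L$. The coupling $b$ will appear only under a logarithm.

With $n_B$ the Bose function, the density of magnons in the eliminated modes is

$$
I(\kappa)=\lim_{\delta\to0}\int_{\overline{\rm MS}}\frac{d^{2-\epsilon}k}{(2\pi)^{2-\epsilon}}\Big[n_B(\varepsilon_k+\delta)-\frac T{\varepsilon_k+\delta}\Big]
=\frac{m_HT}{2\pi}\ln\frac{\kappa_T^2}{\kappa^2}. \tag{10}
$$

Each magnon lowers the pseudospin by one, so $h$ is multiplied by $1-I/M_0$.

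To find the stiffness, expand about the helix $\mathbf s=(\cos Qx,\sin Qx,0)$. Let $\alpha$ and $\beta$ be the fluctuations normal to its plane and within it. Apart from the Coulomb term, the quadratic Lagrangian is

$$
iM_0\alpha\,\partial_\tau\beta+\frac\rho2\big[(\nabla\alpha)^2+(\nabla\beta)^2-Q^2\alpha^2\big].
$$

The eliminated modes contribute the free energy density

$$
\frac T2\sum_{n\ne0}\int_k\ln\big[\omega_n^2+\varepsilon_k(\varepsilon_k-\varepsilon_Q)\big]
=\mathrm{const}-\frac{\rho Q^2}{2M_0}\,I+O(Q^4). \tag{11}
$$

Here we used $T\sum_{n\neq0}\varepsilon/(\omega_n^2+\varepsilon^2)=n_B+\frac12-T/\varepsilon$. The temperature-independent term $\frac12$ is already contained in the exact $\rho$. Thus $\rho$ is also multiplied by $1-I/M_0$, and both corrections vanish at $\kappa=\kappa_T$.

The Coulomb term gives one more contribution. On the helix $q=(Q/4\pi)\partial_y\alpha$, and the thermal part of $\langle|\alpha_k|^2\rangle$ is $n_B/M_0$. The static-mode integral to be subtracted has no scale and vanishes. Hence $\rho$ is replaced by

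$$
\begin{aligned}
\rho_T&=\rho+\frac1{M_0}\int\!\frac{d^2k}{(2\pi)^2}\,\frac{2\pi e^2}{k}\,\frac{k_y^2}{16\pi^2}\,n_B(\varepsilon_k)
=\rho+\frac{\zeta(3/2)}{32\sqrt\pi}\,e^2r_H^2\kappa_T^3\\
&\simeq\rho\Big[1+\frac{\zeta(3/2)}4\Big(\frac T{2\pi\rho}\Big)^{3/2}\Big].
\end{aligned} \tag{12}
$$

This can be checked in the exciton picture. The in-plane dipole moments of two excitons with momenta $\mathbf P$ and $\mathbf k$ give an exchange energy $2\pi e^2r_H^4(\mathbf P\times\mathbf k)^2/|\mathbf P-\mathbf k|$. Integrating it against $n_B(\varepsilon_k)$ at $P\to0$ gives $(\rho_T-\rho)P^2/M_0$.

The couplings at $\kappa=\kappa_T$ are therefore

$$
t=t_0\equiv\frac T{2\pi\rho_T},\qquad a=\frac hT,\qquad b=\frac uT\simeq\frac{\tilde g\,\kappa_T^2}{2\pi^2t_0^2}. \tag{13}
$$

Their relative errors are $O(t_0^2\ln t_0)$, $O(t_0^2)$ and $O(t_0)$, respectively.

**b. Summation of logarithms**

With $\ell=\ln(\kappa_T/\kappa)$, the $\overline{\rm MS}$ equations of the $O(3)$ model are [21]

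$$
\frac{dt}{d\ell}=t^2+t^3+O(t^4),\qquad 
\frac{d\ln a}{d\ell}=-t+O(t^3),\qquad 
\frac{d\ln b}{d\ell}=-3t+O(t^2). \tag{14}
$$

They are exactly linear in $a$ and $b$, because both couplings have dimension two and the scheme is mass independent.

Put $z=a(\kappa)/a(\kappa_T)$. Dividing the last two equations by the first and integrating gives

$$
1+\frac1t=z\Big(1+\frac1{t_0}\Big)+O(t),\qquad b=\frac uT\,z^3\,[1+O(t)]. \tag{15}
$$

The first equation gives $\ell=1/t_0-1/t+\ln(t_0/t)+O(t)$. Eliminating $t$, we obtain

$$
\ln\frac{\kappa_T^2}{\kappa^2}=2(1-z)\Big(1+\frac1{t_0}\Big)+2\ln z+O(t). \tag{16}
$$

The free energy depends on $h$ through $a=zh/T$. The physical polarization is therefore related to the renormalized average by

$$
p=z\,\langle\sigma\rangle_\kappa. \tag{17}
$$

As a check, take $u=0$. Then $\langle\sigma\rangle_\kappa=1-(t/2)\ln(\kappa^2/2\pi ta)+O(t^2)$. Choosing $\kappa^2=2\pi ta\simeq h/\rho$ gives $z=p$, so

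$$
\ln\frac{M_0T}{h}\simeq2(1-p)\Big(1+\frac1{t_0}\Big)+2\ln p. \tag{18}
$$

When this is solved for $1-p$ in powers of $t_0$, the term $t_0^2\ln(M_0T/h)$ cancels. Dyson's theory of the magnon interaction [22] requires this cancellation. A first-order error in the matching of $t$ relative to $a$ would spoil it.

## V. Density of the superfluid component

We impose a phase gradient $\mathbf Q$ about the $z$ axis. Write $\rho_\kappa=T/2\pi t$, $u_\kappa=bT$ and $c=\langle\sigma\rangle_\kappa=p/z$, and let $\theta,\varphi$ be the polar angles of $\mathbf s$. Near a saddle point with $\cos\theta=c$, the quadratic energy is

$$
\frac{\rho_\kappa}2\big[(\nabla\delta\theta)^2+\sin^2\!\theta\,(\nabla\delta\varphi)^2\big]
+2\rho_\kappa c\sin\theta\,\delta\theta\,\mathbf Q\cdot\nabla\delta\varphi
+\frac{u_\kappa-\rho_\kappa Q^2}2\sin^2\!\theta\,\delta\theta^2 .
$$

Taking its determinant gives the one-loop free energy at fixed $c$:

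$$
f=\frac{u_\kappa c^2}2+\frac{\rho_\kappa Q^2}2(1-c^2)
+\frac T2\int_k\ln\big[k^2+\kappa_g^2-(1-c^2)Q^2-4c^2(\hat{\mathbf k}\cdot\mathbf Q)^2\big], \tag{19}
$$

where $\kappa_g^2=u_\kappa(1-c^2)/\rho_\kappa$.

The angular average of $(\hat{\mathbf k}\cdot\mathbf Q)^2$ is $Q^2/(2-\epsilon)$. Also $\int_k(k^2+\kappa_g^2)^{-1}=[2/\epsilon+\ln(\kappa^2/\kappa_g^2)]/4\pi$. After subtraction of the pole, the stiffness $\rho_s=\partial^2f/\partial Q^2$ is

$$
\rho_s=\rho_\kappa(1-c^2)-\frac T{4\pi}\Big[(1+c^2)\ln\frac{\kappa^2}{\kappa_g^2}+2c^2\Big]. \tag{20}
$$

By Eq. (14) this is independent of $\kappa$ to one-loop order, as it must be.

We choose $\kappa=\kappa_g$. Equations (13), (15) and (16) then give the superfluid density $n_s=m_H\rho_s$:

$$
\frac{n_s}{m_H}=\Big(\rho_T+\frac T{2\pi}\Big)\frac{z^2-p^2}{z}-\frac T{2\pi}. \tag{21}
$$

Here $z$ is the larger root of

$$
2(1-z)\Big(1+\frac1{t_0}\Big)+2\ln z=\ln\frac{\pi t_0}{\tilde g\,(z^2-p^2)}. \tag{22}
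$$

These formulas hold for $T\gg gn_{ex}$ and $t\ll1-c^2$. At fixed $T/T_c<1$ the error in Eq. (21) is $O(T\ln L/L)$.

For $\nu\ll1$ they reduce to $n_s=n_{ex}-(m_HT/2\pi)[\ln(T/2gn_0)+1]$, where $n_0=M_0(z-p)$. This is Landau's formula for the Bogoliubov spectrum at $T\gg gn_0$.

At general filling and to leading order in $1/L$,

$$
n_s=\frac{M_0}2\,\frac{z^2-(1-2\nu)^2}{z},\qquad z=1-\frac T{T_*},\qquad T_*=\frac{4\pi\rho}L. \tag{23}
$$

At $T=0$ this gives the Hartree–Fock value $n_{ex}(1-\nu)$. The initial decrease is linear in $T$ on the scale of $T_c$, in place of the $T^3$ law of Ref. [6].

## VI. Transition to the superfluid state

**a. Kosterlitz–Thouless temperature**

Equation (23) shows that superfluidity disappears near $z=p$. Applying the Nelson–Kosterlitz condition to Eq. (21) would not give the correct constant, because the loop parameter $t/(1-c^2)$ is of order one at the transition. However, $t\simeq t_0/p$ itself is small there. The renormalized pseudospin then stays close to the pole $\sigma=1$, and we can expand about that pole.

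Introduce a complex field $\chi$ by

$$
\sigma=1-2\pi t|\chi|^2,\qquad s_x+is_y=\sqrt{2\pi t\,(1+\sigma)}\;\chi .
$$

This map preserves area up to a constant factor, so the measure is flat. The potential becomes exactly quartic:

$$
S_{cl}=\int\! d^2r\Big[|\nabla\chi|^2+r|\chi|^2+\frac\lambda2|\chi|^4+O\big(t|\chi|^2|\nabla\chi|^2\big)\Big], \tag{24}
$$

with $r=2\pi t(a-b)$ and $\lambda=4\pi^2t^2b$.

At $\kappa^2\sim\lambda$ the first three terms are of the same order near criticality and must be treated exactly. The derivative interaction is a local $U(1)$-invariant perturbation of relative order $t$. It contains no large logarithm at this scale, so it shifts the critical value of $\langle|\chi|^2\rangle_\kappa$ by $O(t)$.

The critical point of the first three terms is known. According to Ref. [12], a Bose gas of mass $m$ with interaction $(U/2)|\psi|^4$ and $mU\to0$ has its KT transition at the density

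$$
n_c=\frac{mT}{2\pi}\ln\frac\xi{mU},\qquad \xi=380\pm3. \tag{25}
$$

The static modes of that gas are described by Eq. (24) with $\chi=\psi/\sqrt{2mT}$ and $\lambda=4m^2TU$. Its other modes carry the density (10), with $m$ in place of $m_H$. Subtracting that density gives

$$
\langle|\chi|^2\rangle_\kappa=\frac1{4\pi}\ln\frac{2\xi\kappa^2}{\lambda}.
$$

This relation involves only the parameters of the classical theory, so it applies to our problem. On the transition line,

$$
\langle\sigma\rangle_\kappa=1-\frac t2\ln\frac{2\xi\kappa^2}\lambda+O(t^2). \tag{26}
$$

The explicit dependence on $\kappa$ cancels that of $z$ in Eq. (17), as required.

We now choose $\kappa^2=\lambda/2\xi$. Equations (17) and (26) give $z=p\,[1+O(t^2)]$. Equations (13) and (15) then give

$$
\frac{\kappa^2}{\kappa_T^2}=\frac{2\pi^2}{\xi}\Big(\frac{t_0}p\Big)^2\frac{\tilde g\,p^3}{2\pi^2t_0^2}\,[1+O(t)]
=\frac{\tilde g\,p}\xi\,[1+O(t)]. \tag{27}
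$$

Substituting into Eq. (16), and restoring both signs of $p$, we obtain the equation for $T_c$:

$$
\frac{4\pi\rho_T}{T_c}\,(1-|p|)=\ln\frac{\xi}{\tilde g\,|p|^3}-2(1-|p|)+O\Big(t_0\ln\frac1{t_0}+\frac{t_0}{|p|}\Big). \tag{28}
$$

The first error comes from the matching (13), and the second from the classical theory. The solution has $t_0\simeq2(1-|p|)/L$. Hence $t\simeq t_0/|p|$ tends to zero at fixed $\nu\neq1/2$, which justifies the expansion.

Put $\bar\nu=\min(\nu,1-\nu)$. By Eq. (12), the left side of Eq. (28) is $8\pi\rho\bar\nu/T_c+\zeta(3/2)\,\bar\nu\,t_0^{1/2}$. Using $8\pi\rho=1/m_Hr_H^2$, we arrive at the main result:

$$
\boxed{\;T_c=\frac{\bar\nu}{m_Hr_H^2}\left[\ln\frac{\xi}{\tilde g\,|1-2\nu|^3}-4\bar\nu-\frac{2\zeta(3/2)\,\bar\nu^{3/2}}{\sqrt L}+O\Big(\frac{\ln L}L\Big)\right]^{-1}} \tag{29}
$$

It holds as $D/r_H\to0$ at any fixed $0<\nu<1$ with $\nu\ne1/2$. The quantities $m_H$, $\tilde g$ and $L$ are given by Eqs. (3), (5) and (6). The relative error in $T_c$ is $O(\ln L/L^2)$, apart from the quoted uncertainty of $\xi$.

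The leading term is

$$
T_c\simeq\sqrt{\frac\pi8}\,\frac{e^2}{r_H}\,\frac{\min(\nu,1-\nu)}{\ln(r_H^2/D^2)}. \tag{30}
$$

At small $\nu$, Eq. (29) reduces to the Bose gas formula (25). If $\nu$ is so small that $\tilde g\ln(1/\nu)\gtrsim1$, ladder diagrams replace $1/\tilde g$ by $1/\tilde g+\ln(1/\nu)/4\pi$. This recovers the double logarithm of Ref. [11].

**b. The vicinity of half filling**

Equation (29) fails for $|1-2\nu|\lesssim1/L$, where $t$ reaches order one. This window is described by a scaling form. By Eqs. (14)–(17), the combinations

$$
x=|\langle\sigma\rangle_\kappa|\Big(1+\frac1t\Big),\qquad y=\frac{2\pi^2b\,t^5e^{2/t}}{\xi\kappa^2}
$$

are independent of $\kappa$ at weak coupling, up to relative corrections $O(t^2)$ and $O(t)$. They are the only dimensionless parameters of the renormalized model (9). Its transition therefore lies on a universal curve $\ln y=\Psi(x)$.

Evaluating $x$ and $y$ at $\kappa=\kappa_T$ gives

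$$
\frac2{t_0}=L+3\ln\frac1{t_0}+\Psi(x),\qquad x=|1-2\nu|\Big(1+\frac1{t_0}\Big). \tag{31}
$$

Comparison with Eq. (28) determines the behavior at large $x$:

$$
\Psi(x)=2x-3\ln x-2+O(1/x). \tag{32}
$$

We have not calculated $\Psi$ for $x\lesssim1$. At $x=0$, Eq. (31) reproduces the formula of Irkhin and Katanin [14], including its term in $\ln t_0$. Their constant $C$ corresponds to $\Psi(0)=2C+\ln(64\pi/\xi)$. Their empirical value $C\approx-0.5$, fitted to K$_2$CuF$_4$, gives $\Psi(0)\approx-1.6$.

Since $\Psi$ grows at large $x$, the highest transition temperature is reached within this window:

$$
T_c^{\max}=\sqrt{\frac\pi{32}}\;\frac{e^2/r_H}{L+3\ln L+O(1)}. \tag{33}
$$

**c. Dependence on magnetic field and interlayer separation**

We have $m_H\propto H^{1/2}$ and $L\simeq\ln(H_D/H)$, where $H_D=\xi/4\pi eD^2$. The laws of Ref. [6] are modified as follows.

- At fixed density and any $\nu<1/2$, $T_c\propto H^{-1/2}/\ln(H_D/H)$. There is no separate $H^{-1/6}$ law at high density.
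- The maximal temperature varies as $H^{1/2}/\ln(H_D/H)$.
- As $D\to0$, $T_c$ vanishes as $1/\ln(r_H/D)$ at every filling, and not as $D^{2/3}$.

The Hartree–Fock estimate is $T_c^{HF}=\nu(1-\nu)/4m_Hr_H^2$. To leading order, $T_c/T_c^{HF}=4/[L\max(\nu,1-\nu)]$. Thus both its magnitude and its dependence on filling are incorrect as $D\to0$, although the Hartree–Fock ground state becomes exact in that limit.

For example, at $d=0.1$ and $\nu=0.1$ one has $\tilde g=0.14$ and $L=7.9$. The displayed terms of Eq. (29) give $T_c\approx0.0066\,e^2/r_H$, compared with $T_c^{HF}\approx0.012\,e^2/r_H$.

## VII. Equation of state

In the superfluid, the leading term of Eq. (19) is $f=u_\kappa c^2/2=uzp^2/2$. To leading order in $1/L$ the factor $z=1-T/T_*$ does not depend on $p$. Hence $h=uzp$, or

$$
\mu=g\Big(1-\frac T{T_*}\Big)(n_{ex}-M_0),\qquad \frac{\partial\mu}{\partial n_{ex}}=g\Big(1-\frac T{T_*}\Big). \tag{34}
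$$

The superfluid ends at $|p|=z$, so it occupies the interval

$$
|\mu|<gM_0\,(1-T/T_*)^2. \tag{35}
$$

The same boundary follows from Eq. (24). At criticality $r=O(\lambda)$, so $a=b\,[1+O(t)]$ and $|h|=uz^2$.

In the normal state, at fixed $\nu\neq1/2$ and fixed $T/T_c>1$, Eq. (18) gives $|h|\sim\tilde g^{\,T_c/T}M_0T$ with logarithmic accuracy. This is much larger than $u$, so the anisotropy is negligible and Eq. (18) is the equation of state. The compressibility therefore drops rapidly on heating through $T_c$.

## VIII. Unbalanced two-layer electron system

Two electron layers with fillings $\nu$ and $1-\nu$ are described directly by Eq. (1), so all the results above apply to them.

For this system the restriction on Landau level mixing can be relaxed, because the kinetic energy is pseudospin invariant and can be included in $\hat H_s$. Suppose that the ground state of $\hat H_s$ remains fully polarized and incompressible. Let $m_H$ be its exact magnon mass and $g_2(r)$ its pair distribution. Equation (5) is then replaced by

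$$
g=2\!\int\! d^2r\,W(r)\,g_2(r)\simeq e^2D^2\!\int\! d^2r\,\frac{g_2(r)}{r^3}. \tag{36}
$$

The last integral converges because $g_2=O(r^2)$ at contact. The action (7) keeps its form. Equations (28) and (31) thus remain valid, with $\rho=M_0/2m_H$ and with $\rho_T$ taken from the first line of Eq. (12).

Pairing between different orbital Landau levels lacks this symmetry and is not covered.

## IX. Possible experimental tests

In a double layer with two gates, $\nu$ can be varied at fixed $H$ and $D$. Equation (29) predicts that $T_c(\nu)$ approaches a triangle, rounded near $\nu=1/2$, as $D/r_H$ decreases.

The exponent of the counterflow current–voltage characteristic, used in Ref. [5], measures $\rho_s/T$ and would test Eq. (21). The interlayer capacitance measures $\partial n_{ex}/\partial\mu$ [17]. By Eq. (34) it should grow as $(1-T/T_*)^{-1}$ in the superfluid and then fall near $T_c$.

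A quantitative comparison requires $\tilde g\ll1$, that is, $d\lesssim0.1$. The sample must also be uniform over lengths greater than $\lambda^{-1/2}\sim(\tilde g\,m_HT_c)^{-1/2}$. At $d=0.3$, the smallest value in Ref. [5], $\tilde g\approx1.5$ and our formulas are only qualitative.

## X. Conclusions

For $D\ll r_H$ we have obtained the KT temperature of magnetoexcitons at every filling other than one half, including the constant under the logarithm and the first correction to it, Eq. (29). The result connects the dilute Bose gas with the easy-plane ferromagnet, and it replaces the phonon and Hartree–Fock estimates in this regime. The same calculation gives the superfluid density, Eq. (21), and the equation of state, Eq. (34).

Within $|1-2\nu|\lesssim1/L$ the problem is reduced to one universal function, of which we have found only the large-argument behavior. Separations $D\gtrsim r_H$ lie outside the method.

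## References

1. Yu. E. Lozovik and V. I. Yudson, JETP Lett. **22**, 274 (1975).
2. I. V. Lerner and Yu. E. Lozovik, Sov. Phys. JETP **53**, 763 (1981).
3. K. Moon *et al.*, Phys. Rev. B **51**, 5138 (1995).
4. J. P. Eisenstein, Annu. Rev. Condens. Matter Phys. **5**, 159 (2014).
5. X. Liu *et al.*, Science **375**, 205 (2022).
6. Yu. E. Lozovik, O. L. Berman and V. G. Tsvetus, Phys. Rev. B **59**, 5627 (1999); arXiv:cond-mat/9905004.
7. D. R. Nelson and J. M. Kosterlitz, Phys. Rev. Lett. **39**, 1201 (1977).
8. Y. N. Joglekar and A. H. MacDonald, Phys. Rev. B **65**, 235319 (2002).
9. D. V. Fil and L. Yu. Kravchenko, arXiv:0906.2661; A. A. Pikalov and D. V. Fil, arXiv:1110.0419.
10. S. Das Sarma and Y.-Z. Chou, arXiv:2610.22037.
11. V. N. Popov, *Functional Integrals in Quantum Field Theory and Statistical Physics* (Reidel, Dordrecht, 1983); D. S. Fisher and P. C. Hohenberg, Phys. Rev. B **37**, 4936 (1988).
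12. N. Prokof'ev, O. Ruebenacker and B. Svistunov, Phys. Rev. Lett. **87**, 270402 (2001).
13. S. Hikami and T. Tsuneto, Prog. Theor. Phys. **63**, 387 (1980).
14. V. Yu. Irkhin and A. A. Katanin, Phys. Rev. B **60**, 2990 (1999); arXiv:cond-mat/9811003.
15. I. A. Gabrovski, Y. Wenger and L. Rademaker, arXiv:2612.29760.
16. C. Kallin and B. I. Halperin, Phys. Rev. B **30**, 5655 (1984).
17. B. Skinner, Phys. Rev. B **93**, 235110 (2016); arXiv:1511.03287.
18. S. L. Sondhi, A. Karlhede, S. A. Kivelson and E. H. Rezayi, Phys. Rev. B **47**, 16419 (1993).
19. N. Read and S. Sachdev, Phys. Rev. Lett. **75**, 3509 (1995).
20. P. Kopietz and S. Chakravarty, Phys. Rev. B **40**, 4858 (1989).
21. E. Brézin and J. Zinn-Justin, Phys. Rev. B **14**, 3110 (1976); E. Brézin, J. Zinn-Justin and J. C. Le Guillou, *ibid.* **14**, 4976 (1976); S. Hikami and E. Brézin, J. Phys. A **11**, 1141 (1978).
22. F. J. Dyson, Phys. Rev. **102**, 1217 and 1230 (1956).
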